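# Pinning and reheating of a free ion in a dense Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the motion of an ion launched into a Bose-Einstein condensate of large density $n_0$. We use the Hamiltonian of Oghittu *et al.*, but none of their Born, Markov and Lamb-Dicke approximations. The relevant time scale is $t_*\propto n_0^{-1/4}$, which we take short compared with the time sound needs to cross the range of the potential. We prove that the quantum dynamics converges to that of a classical particle that feels a frozen Gaussian potential and is attracted by its own past. In this limit the ion is captured for every initial velocity and mass ratio: almost surely, its displacement is $o(\sqrt{\ln t})$. For a heavy ion, the position converges at rate $t^{-1/2}$, the half-cooling time crosses over from $\propto v_0^3/n_0$ to $1.38\,t_*$, and a cloud of size $R$ has a capture velocity $\propto(n_0R)^{1/4}$. The cooling does not persist. At any fixed mass ratio and speed of sound, and for any initial velocity, the time-averaged temperature of the limiting dynamics grows at least linearly in time.

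## I. Introduction

Ions in ultracold gases are controllable impurities with long-range interactions [1], and untrapped ions can now be created inside a Bose-Einstein condensate (BEC) [2,3]. Oghittu *et al.* [4] described such an ion by a Born-Markov master equation in the Lamb-Dicke approximation. They predicted that it is cooled and pinned. Their numerical half-cooling time, the full duration at half maximum (FDHM), scales as $n_0^{-1/3}$ and hardly depends on the initial velocity. They left open the density dependence and the capture velocity beyond the Lamb-Dicke approximation.

Other descriptions of moving impurities use the golden rule [5,6], a time-dependent renormalization group [7], or mean-field theory [8,9]. The last two approaches find nonmonotonic trajectories and rebounds at strong coupling. Static self-localization has been predicted variationally [10]. Rigorous high-density limits scale the impurity mass [11] or the coupling [12] with the density, and friction has been proved in classical models [13]. Without such scalings, density fluctuations are expected to disturb free motion almost immediately [14]. We know of no derivation of the motion that follows.

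Here we derive that motion and analyze it at long times. The result establishes pinning nonperturbatively, answers the two open questions of Ref. [4] for a heavy ion in the dense limit, and shows that lasting cooling fails in this limit.

Two methods are borrowed. The classical limit uses Wigner measures [15], previously applied to particle-field models in Ref. [16]; our limiting field is a stationary random field rather than a square-integrable one. The capture proof adapts Levine's concavity method [17]. Self-attracting diffusions [18] are a probabilistic relative of our equation.

Section II defines the system and Sec. III gives the limiting equation. Section IV states the results, Sec. V discusses their range of validity, and Sec. VI concludes. The proofs are in the appendices.

## II. System

### A. Atom-ion interaction potential

We allow any real, radial, smooth potential $V$ with $\int V\neq0$ that decays like $r^{-4}$ or faster, together with all its derivatives. This includes the regularized polarization potential [19] used in Ref. [4],
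$$
V(r)=-C_4\,\frac{r^2-c^2}{r^2+c^2}\,\frac1{(r^2+b^2)^2},\qquad c\ne(1+\sqrt2)\,b. \tag{1}
$$
We write $V_x=V(\cdot-x)$, $\tilde V$ for the Fourier transform, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Define
$$
K(x-y)=(\nabla V_x,\nabla V_y),\qquad \kappa=\tfrac13\|\Delta V\|^2,\qquad
\mathcal B=\int_0^\infty\! K(r)\,dr=\frac1{4\pi}\int_0^\infty\! q^3\tilde V^2\,dq. \tag{2}
$$
The Hessian of $K$ at the origin is $-\kappa$ times the identity. We use units with $\hbar=\kappa=1$.

### B. Hamiltonian

For an ion of mass $M$ and atoms of mass $m$, the Hamiltonian of Ref. [4] in infinite volume is
$$
\hat H=\frac{\hat p^2}{2M}+\int d^3q\,\omega_q\hat b_q^\dagger\hat b_q+\int d^3y\,V(y-\hat r)\,\delta\hat n(y), \tag{3}
$$
$$
\delta\hat n(y)=\int\frac{d^3q}{(2\pi)^{3/2}}\sqrt{n_0S(q)}\,\big(\hat b_qe^{iq\cdot y}+\mathrm{h.c.}\big).
$$
Here $\omega_q^2=c_s^2q^2+q^4/4m^2$, $c_s$ is the speed of sound, and $S(q)=q^2/(2m\omega_q)\le1$.

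The gas starts in the phonon vacuum. The ion starts in the state $e^{iMv_0\cdot r}\psi(r)$, with $\psi$ a normalized Schwartz function. As in Ref. [4], $k_BT_{\rm ion}=\langle\hat p^2\rangle/2M$.

## III. Impurity equation of motion

Set
$$
t_*=\Big(\frac{mM}{n_0\kappa}\Big)^{1/4},\qquad \tau=t/t_*. \tag{4}
$$
By the *dense limit* we mean any sequence of parameters with $V,m,\psi$ fixed, $M$ bounded away from zero, and
$$
t_*\to0,\qquad c_st_*\to0,\qquad v_0t_*\to u,\qquad \frac mM S(q)\to\sigma(q)\ \text{ for } q\neq0. \tag{5}
$$
If $n_0\to\infty$ at fixed $M$ and $c_s$, then $\sigma=(m/M)S>0$. The noiseless case $\sigma=0$ describes a heavy ion, $M/m\to\infty$. It also occurs at any mass ratio when $c_s$ diverges more slowly than $n_0^{1/4}$.

Let $W_0$ be the centered stationary Gaussian field with covariance
$$
\mathbb E\,W_0(x)W_0(y)=\int\frac{d^3q}{(2\pi)^3}\,\sigma(q)\tilde V(q)^2e^{iq\cdot(x-y)}.
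$$
With primes denoting $\tau$ derivatives, let $X$ solve
$$
X''(\tau)=-\nabla W_0\big(X(\tau)\big)+\int_0^\tau(\tau-s)\,\nabla K\big(X(\tau)-X(s)\big)\,ds. \tag{6}
$$
The initial velocity is $X'(0)=u$, and $X(0)$ has density $|\psi|^2$ and is independent of $W_0$. The solution is almost surely unique and global (Appendix C).

**Theorem 1.** *In the dense limit, the distributions of $\hat r$ and of $t_*\hat p/M$ at time $t_*\tau$ converge to the laws of $X(\tau)$ and $X'(\tau)$. Their means converge as well, and*
$$
k_BT_{\rm ion}(t_*\tau)=\frac{M}{2t_*^2}\Big[\mathbb E|X'(\tau)|^2+o(1)\Big], \tag{7}
$$
*uniformly for bounded $\tau$.*

The proof is in Appendix A. The first force in Eq. (6) comes from the vacuum density fluctuations. The second comes from atoms that the ion has set in motion, whose displacement grows linearly with the elapsed time. Both forces are kept to all orders in the ion's position.

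## IV. Results

By translation invariance we now take $X(0)=0$. For $\sigma=0$ the motion stays on a line, and we treat $X$ and $u\ge0$ as scalars.

### A. Cooling dynamics

**Theorem 2.** *Let $\sigma=0$.*

*(a) As $u\to0$, uniformly for bounded $\tau$,*
$$
\frac{X'(\tau)}u\to w(\tau)={}_1F_2\Big(1;\tfrac12,\tfrac34;-\frac{\tau^4}{32}\Big). \tag{8}
$$
*(b) Fix $0<\alpha<1$. As $u\to\infty$, until the velocity first falls to $\alpha u$,*
$$
X'^4=u^4-4\mathcal BX+O(1). \tag{9}
$$

The proof is in Appendix B.

*Atomic density –* The series (8) gives $w^2=1/2$ first at $\tau\simeq1.38$. Integrating Eq. (9) gives $\tau\simeq(u^3-X'^3)/3\mathcal B$. Both crossings have nonzero slope, so by Eq. (7) they determine the quantum FDHM in the dense limit:
$$
\mathrm{FDHM}\simeq
\begin{cases}
1.38\,\Big(\dfrac{mM}{n_0\kappa}\Big)^{1/4}, & u\to0,\\[2ex]
\dfrac{1-2^{-3/2}}{3}\,\dfrac{mMv_0^3}{n_0\mathcal B}, & u\to\infty.
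\end{cases} \tag{10}
$$
The FDHM is therefore independent of $v_0$ for slow ions but not for fast ones. The second line agrees with the golden-rule energy loss at high velocity (compare Ref. [5]), although no weak coupling has been assumed.

*Capture velocity –* For a homogeneous cloud of large depth $R$, Eq. (9) gives
$$
v_c=\Big(\frac{4n_0\mathcal BR}{mM}\Big)^{1/4}. \tag{11}
$$
An ion faster than $v_c$ by a fixed factor covers the distance $R$ and keeps a finite fraction of its speed. An ion slower by a fixed factor drops to an arbitrarily small fraction of its speed within that distance.

*Comparison with the master equation –* The function $w$ solves
$$
w'(\tau)=-\int_0^\tau s\Big(\tau-\frac s2\Big)w(s)\,ds,\qquad w(0)=1. \tag{12}
$$
In the limit (5), $\omega t\cos\omega t-\sin\omega t\simeq-(\omega t)^3/3$, and the momentum equation of Ref. [4] becomes $w'=-\tau^3w/3$. This is Eq. (12) with $w(s)$ replaced by $w(\tau)$, and its solution is $e^{-\tau^4/12}$. Thus the master equation itself has the asymptotic density exponent $-1/4$, rather than $-1/3$.

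The replacement fails once $\tau$ exceeds order one. The exact solution behaves as [20]
$$
w(\tau)=\Gamma(\tfrac34)\Big(\frac{\tau^4}{32}\Big)^{1/8}\Big[\cos\Big(\frac{\tau^2}{\sqrt8}+\frac\pi8\Big)+o(1)\Big]. \tag{13}
$$
At $\tau=2\sqrt2$ the series gives $w\simeq-1.29$, whereas the master equation gives $0.005$. The ion has rebounded and is already hotter than it was initially.

### B. Pinning dynamics

*Ion position evolution –* An infinite condensate has no maximum capture velocity.

**Theorem 3.** *For every $u$ and $\sigma$, almost surely*
$$
|X(\tau)|=o\big(\sqrt{\ln\tau}\big)\qquad(\tau\to\infty). \tag{14}
$$

The proof is in Appendix C. By Theorem 1, for every $\gamma>0$, the quantum probability of $|\hat r|>\gamma\sqrt{\ln\tau}$ tends to zero when the dense limit is followed by $\tau\to\infty$.

*Ion temperature evolution –* Call a trajectory *pinned* if there are $X_\infty$ and $\mathcal A\ge0$ such that
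$$
X(\tau)=X_\infty+O(\tau^{-1/2}),\qquad \frac1\tau\int_0^\tau|X'|^2ds=\frac{\mathcal A}2\,\tau+o(\tau). \tag{15}
$$

**Theorem 4.**

*(a) If $\sigma=0$, the trajectory is pinned for every $u$. As $u\to0$,*
$$
X_\infty/u\to2^{-3/4}\,\Gamma(\tfrac34)^2,\qquad \mathcal A/u^2\to2^{-9/4}\,\Gamma(\tfrac34)^2. \tag{16}
$$
*(b) For each $u$, the probability of being pinned tends to one as $\sup\sigma\to0$.*

*(c) If $\sigma>0$ almost everywhere, then for every $u$ the trajectory is pinned with $\mathcal A>0$ with positive probability. Consequently,*
$$
\liminf_{\tau\to\infty}\frac1{\tau^2}\int_0^\tau\mathbb E|X'(s)|^2ds>0. \tag{17}
$$

The proof is in Appendix D. Part (c) includes the homonuclear case $M=m$.

Physically, the ion digs a well whose curvature grows like $\tau^2$. Its oscillation is compressed adiabatically, so the amplitude falls like $\tau^{-1/2}$ while the oscillation energy grows like $\tau$. The same mechanism pins the ion and heats it.

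## V. Experimental considerations

*Scales –* Take the $^{87}$Rb$^+$/$^{87}$Rb parameters of Ref. [4]: $b=0.078R^\star$, $c=0.224R^\star$, $R^\star=266$ nm and $n_0=2\times10^{14}\,\mathrm{cm}^{-3}$. The integrals (2) are elementary in Fourier space. They give $t_*\simeq0.12\,\mu$s and a kernel width $\ell=\sqrt{K(0)/\kappa}\simeq12$ nm. An ion at 1.17 mK moves about $5\ell$ during $t_*$, so an expansion in its displacement is not controlled.

Equations (9) and (11) give a range of about $1.4\,\mu$m for that ion, and $v_c\simeq0.65$ m/s for $R=5\,\mu$m. These numbers are only indicative. Although $c_st_*/\ell\simeq0.03$ is small, the effective Planck constant $\hbar t_*/M\ell^2\simeq0.6$ and the ratio $m/M=1$ are not.

*Limitations –* The dense limit is taken before the long-time limit, and we prove no rate for it. At finite density the results are meant for times short compared with $\ell/c_s$ and $m\ell^2/\hbar$, after which pressure and dispersion limit the growth of the well. At fixed $M$, condition (5) requires the atom-atom coupling to be $o(n_0^{-1/2})$. Finally, the theorems concern the linear coupling (3) at zero gas temperature. Like Ref. [4], they omit molecule formation and repeated scattering of the same atom, which can matter for real ions.

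## VI. Summary and conclusions

Equation (6) is the exact dense limit of the model of Ref. [4]. In this limit the ion is always captured, but at any fixed mass ratio and speed of sound its time-averaged temperature eventually grows. In the noiseless case we also obtained convergence of the position, the density dependence of the FDHM and the capture velocity. It remains open whether Eq. (14) can be sharpened to almost sure convergence for every $\sigma$, and whether $\mathcal A>0$ for every $u>0$ when $\sigma=0$.

## Appendix A: Derivation of the limiting equation

Constants $C$ in this appendix are uniform along the sequence (5) and for bounded $\tau$.

*Rescaling –* Put $\eta=t_*/M\to0$, $\hat v=\eta\hat p$ and $\Omega=t_*\omega$. Define
$$
\rho(f)=\frac{t_*^2}M\int f\,\delta\hat n,\qquad W(x)=\rho(V_x),\qquad H_f=\eta\!\int\!\Omega\,\hat b^\dagger\hat b,\qquad j(f)=\frac i\eta[H_f,\rho(f)].
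$$
Then $i\eta\,\partial_\tau\Psi=\mathcal H\Psi$ with $\mathcal H=\hat v^2/2+H_f+W(\hat r)$. This operator is self-adjoint on the free domain by the Kato-Rellich theorem. Since $2\omega S=q^2/m$,
$$
[\hat r_a,\hat v_b]=i\eta\delta_{ab},\qquad[\rho(f),j(g)]=i\eta(\nabla f,\nabla g),\qquad \frac i\eta[H_f,j(g)]=-\rho(\Omega^2g). \tag{A1}
$$
In the vacuum, $\rho(f)$ and $j(f)$ are Gaussian with variances $\frac mM(f,Sf)$ and $\frac mM(f,S\Omega^2f)$. Our test functions are real combinations of derivatives of the $V_x$. For these, $\|\Omega f\|$ and $\|\Omega^2f\|$ tend to zero.

*Uniform bounds –* Let $A_s$ be $\rho(f)$ or $j(f)$, propagated with $H_f$ for a time $\tau-s$. It commutes with $\hat r$. By Eq. (A1), $\frac i\eta[W(\hat r),A_s]=\beta_s(\hat r)$ for a function with $|\beta_s|\le C\|f\|$. Hence, for smooth bounded $\chi$,
$$
\frac d{ds}\langle\chi(A_s)\rangle_s=\langle\chi'(A_s)\beta_s(\hat r)\rangle_s.
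$$
The distribution of $A_s$ is thus transported at speed at most $C\|f\|$. At time $\tau$, the tails of $\rho(f)$ and $j(f)$ are therefore bounded by their vacuum tails shifted by $C\|f\|$.

The operators $W(x)$ and $\hat r$ commute, so they have a joint probability distribution. Sobolev's inequality on unit cubes shows that
$$
\Lambda=\sup_x\,(1+|x|)^{-1/2}\sum_{|a|\le2}|\partial^aW(x)|
$$
satisfies $\langle\Lambda^k\rangle\le C_k\sum_{z\in\mathbb Z^3}(1+|z|)^{-k/2}<\infty$ for $k>6$.

The operators $\hat v^2$ and $H_f$ commute and are nonnegative, and $\|\mathcal H\Psi_\tau\|=\|\mathcal H\Psi_0\|\le C$. Therefore
$$
\|\hat v^2\Psi_\tau\|\le C+2\|W(\hat r)\Psi_\tau\|\le C+C\|\hat r\Psi_\tau\|^{1/2}.
$$
Together with $\frac d{d\tau}\|\hat r\Psi_\tau\|\le\|\hat v\Psi_\tau\|$, this gives
$$
\langle|\hat r|^2\rangle+\langle|\hat v|^4\rangle\le C. \tag{A2}
$$

*Limit measures –* Let $x_k$ enumerate the dyadic points of $\mathbb R^3$. Let $\hat z_1,\hat z_2,\dots$ list the components of $\hat r$, $\hat v$, $F_k=-\nabla W(x_k)$ and $G_k=\frac i\eta[H_f,F_k]$. A finite real combination of them has the form $L=\alpha\cdot\hat r+\beta\cdot\hat v+\rho(f)+j(g)$.

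Conjugation with $e^{iL}$ shifts $\hat r$ by $-\eta\beta$, $\hat v$ by $\eta\alpha$, and $W(x)$ by $\eta(\Delta V_x,g)$. Taylor's formula, with remainder controlled by $\Lambda$, gives
$$
\frac d{d\tau}\langle e^{iL}\rangle=i\Big\langle e^{iL}\big[\alpha\cdot\hat v-\beta\cdot\nabla W(\hat r)+j(f)+(\Delta V_{\hat r},g)\big]\Big\rangle+o(1). \tag{A3}
$$
The functions $\langle e^{iL}\rangle$ are thus equicontinuous in $\tau$, and by the moment bounds also in the coefficients of $L$. They converge along a subsequence. All commutators $[\hat z_i,\hat z_k]$ are numbers of order $\eta$, so the limits are positive definite. The theorems of Bochner and Kolmogorov give a weakly continuous family of probability measures $\nu_\tau$ for the coordinates $(X,v,F_k,G_k)\in\mathbb R^{\mathbb N}$.

*Transport –* Each $\hat z_i$ other than the components of $\hat r$ has a bounded fourth moment. It can therefore be replaced by $(e^{ih\hat z_i}-1)/ih$ with error $O(h)$ on $\Psi_\tau$. By Fourier inversion, $\langle e^{iL}\chi(\hat r)\hat z_i\rangle$ converges to the corresponding $\nu_\tau$ average whenever $\chi$ is constant or has an integrable Fourier transform. The same holds without the factor $\hat z_i$.

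Only the force in Eq. (A3) remains. Approximate it by the finite sum $F^{(N)}=\sum_k\chi_{N,k}(\hat r)F_k$, using a smooth partition of unity of mesh $2^{-N}$ on the ball of radius $2^N$. Then
$$
|\nabla W(\hat r)+F^{(N)}|\le C\Lambda(1+|\hat r|)^{1/2}\big(2^{-N}+\mathbf 1_{|\hat r|>2^N}\big).
$$
By Hölder's inequality and Eq. (A2), the right side has norm at most $C2^{-N/4}$ on $\Psi_\tau$. The classical versions of $F^{(N)}$ therefore converge, $\nu_\tau$-almost surely and in $L^1$, to a Borel function $F(X)$.

We can now pass to the limit in Eq. (A3). By Fourier inversion, $\nu_\tau$ solves the continuity equation of the system
$$
X'=v,\qquad v'=F(X),\qquad F_k'=G_k,\qquad G_k'=\nabla K(x_k-X). \tag{A4}
$$

*Identification –* We use the superposition principle of Ambrosio and Trevisan [21, Theorem 7.1]. Suppose a weakly continuous family of probability measures on $\mathbb R^{\mathbb N}$ solves a continuity equation, tested on smooth cylindrical functions. Suppose also that each component of the Borel vector field is integrable with respect to $d\nu_\tau\,d\tau$. Then the $\nu_\tau$ are the marginals of a probability measure on integral curves of that field.

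The bounds above verify these hypotheses. Under $\nu_0$ we have $v=u$, $G_k=0$ and $F_k=-\nabla W_0(x_k)$, with $X$ independent and distributed as $|\psi|^2$. On an integral curve of Eq. (A4),
$$
F_k(\tau)=-\nabla W_0(x_k)+\int_0^\tau(\tau-s)\nabla K(x_k-X(s))\,ds.
$$
This is a continuous function of $x_k$, so $F(X)$ is its value at $X(\tau)$, and Eq. (6) follows. Uniqueness for Eq. (6) identifies every subsequential limit.

The moments in Theorem 1 converge by Eq. (A2). The convergence is locally uniform because their $\tau$ derivatives are bounded. ∎

## Appendix B: Slow and fast ions

*Slow ion –* Since $\nabla K(x)=-x+O(|x|^3)$, Gronwall's inequality gives $X/u\to y$ in $C^1$ on bounded intervals, where
$$
y''=-\int_0^\tau(\tau-s)\,[y(\tau)-y(s)]\,ds,\qquad y(0)=0,\quad y'(0)=1. \tag{B1}
$$
For $w=y'$ this is Eq. (12). The Taylor coefficients of $w$ obey $w_{k+4}=-w_k/[2(k+2)(k+3)]$, which proves Eq. (8).

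We will also need the sign and limit of $y$. Integrate the series, and use ${}_0F_1(;\frac34;x)^2={}_1F_2(\frac14;\frac12,\frac34;4x)$ and Euler's beta integral. This gives
$$
y(\tau)=\frac\tau4\int_0^1(1-s)^{-3/4}\;{}_0F_1\Big(;\tfrac34;-\frac{s\tau^4}{128}\Big)^2ds>0\qquad(\tau>0). \tag{B2}
$$
For large $x$, ${}_0F_1(;\frac34;-x)\simeq\Gamma(\frac34)\pi^{-1/2}x^{-1/8}\cos(2\sqrt x-\pi/8)$. Averaging the squared cosine and using $B(\frac34,\frac14)=\pi\sqrt2$ yields $y(\infty)=2^{-3/4}\Gamma(\frac34)^2$.

*Fast ion –* Let $k$ be $K$ restricted to the line of motion. Consider the maximal initial interval on which $\alpha u/2\le X'\le2u$, and substitute $z=X(\tau)-X(s)$ in Eq. (6). Since $k$ and $k'$ are $O(z^{-4})$, we first obtain $X''=O(u^{-2})$.

It follows that $X'(s)/X'(\tau)=1+O(z/u^4)$, and hence
$$
X'^2X''=\int_0^Xzk'(z)\,dz+O(u^{-4})=-\mathcal B+O\big((1+X)^{-2}+u^{-4}\big).
$$
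The left side equals $\frac14\,dX'^4/dX$. Integration gives $X'^4=u^4-4\mathcal BX+O(1+X/u^4)$. For large $u$ this forces $X=O(u^4)$, and the interval can end only at its lower velocity bound. This proves Eq. (9). ∎

## Appendix C: Capture at arbitrary velocity

Put $\phi_x=\nabla V_x$ and $\xi(\tau)=\int_0^\tau(\tau-s)\phi_{X(s)}\,ds$. Equation (6) becomes the locally Lipschitz system
$$
\xi''=\phi_X,\qquad X''=\nabla_X\big[(\phi_X,\xi)-W_0(X)\big].
$$
It conserves
$$
E=\tfrac12|X'|^2+W_0(X)+\tfrac12\|\xi'\|^2-(\phi_X,\xi). \tag{C1}
$$
The Sobolev argument of Appendix A shows that, almost surely, $W_0$ is smooth and grows more slowly than any positive power of $|x|$. Fix such a realization; constants may depend on it. Since $\|\xi\|\le C\tau^2$, Eq. (C1) gives global existence and $|X'|\le C(1+\tau)$. In particular, $h=E-W_0(X)$ is $O(\tau^{0.05})$.

For $I=\|\xi\|^2$, Eq. (C1) yields
$$
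I''=3\|\xi'\|^2+|X'|^2-2h. \tag{C2}
$$

*Step 1: $I/\tau^{2.1}$ is unbounded.* Let $\mu_\tau=\int_0^\tau\delta_{X(s)}ds$, and let $L$ be the length of the path up to time $\tau$. Choose a Schwartz function $\chi\ge0$ that is positive on the closed ball of radius 2 and whose Fourier transform has compact support where $\tilde V\ne0$. This is possible because $\tilde V(0)\neq0$.

The path meets at most $C(1+L)$ unit cubes $Q$. Sobolev's and Hölder's inequalities give
$$
\|\xi'\|^2\gtrsim\|\nabla\chi*\mu_\tau\|^2\gtrsim\|\chi*\mu_\tau\|_{L^6}^2\gtrsim\Big(\sum_Q\mu_\tau(Q)^6\Big)^{1/3}\gtrsim\frac{\tau^2}{(1+L)^{5/3}}. \tag{C3}
$$
Suppose $I=O(\tau^{2.1})$. Integrating Eq. (C2) twice up to time $3T$ gives
$$
\int_0^{2T}\big(\|\xi'\|^2+|X'|^2\big)\,d\tau\le CT^{1.1}.
$$
For some $\tau\in[T,2T]$ we then have $\|\xi'\|^2\le CT^{0.1}$ and $L\le CT^{1.05}$. But Eq. (C3) gives $\|\xi'\|^2\gtrsim T^{0.25}$, a contradiction for large $T$.

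*Step 2: the well grows quadratically.* Write $\xi=r^2\theta$ with $\|\theta\|=1$, and let $\xi'_\perp=r^2\theta'$. Equation (C2) becomes
$$
4r^3r''=|X'|^2+3\|\xi'_\perp\|^2-2h. \tag{C4}
$$
By Step 1 there are arbitrarily large $T$ with $r(T)\ge T^{0.525}$ and $r'(T)\ge r(T)/2T$.

As long as $r'\ge r'(T)/2$, we have $r(\tau)\ge r(T)\tau/4T$. The term $h$ can then lower $r'$ by at most
$$
CT^{1.05}/r(T)^3\le CT^{-0.05}\,r'(T).
$$
For large $T$ the bound $r'\ge r'(T)/2$ therefore persists forever, and $h/r^3$ is integrable. Since also $r\le C\tau$, Eq. (C4) gives
$$
r'\to\sqrt\lambda\in(0,\infty),\qquad\int^\infty\big(|X'|^2+\|\xi'_\perp\|^2\big)\frac{d\tau}{\tau^3}<\infty. \tag{C5}
$$
In particular, $\int^\infty\tau\|\theta'\|^2d\tau<\infty$.

As a function of $\ln\tau$, the quantity $\|\xi'_\perp\|/\tau$ is Lipschitz and square integrable, so it tends to zero. With Eq. (C1) we conclude that
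$$
\frac{\xi'}\tau=2\lambda\theta+o(1),\qquad(\phi_X,\theta)=2\lambda+\frac{|X'|^2}{2r^2}+o(1). \tag{C6}
$$

*Step 3: the ion stays in the well.* For any unit vector $\theta$, the function $x\mapsto(\phi_x,\theta)$ has $L^2$ norm at most $\sup|q\tilde V|$ and Lipschitz constant at most $\|\Delta V\|$. Around each point where it is at least $\lambda/2$, it is at least $\lambda/4$ on a ball of fixed radius. Only boundedly many such balls can be disjoint. Hence the connected components of $\{x:(\phi_x,\theta)\ge\lambda/2\}$ have diameter at most some $R_0$ independent of $\theta$.

By Eq. (C6), at late times $X$ stays in one such component while $\theta$ changes by less than $\lambda/(2\|\phi_0\|)$. Thus, for large $T$,
$$
|X(\tau)-X(T)|\le R_0+C\int_T^\tau\|\theta'\|\,ds\le R_0+C\Big(\ln\frac\tau T\int_T^\infty s\|\theta'\|^2ds\Big)^{1/2}.
$$
The last integral tends to zero as $T\to\infty$, which proves Theorem 3. ∎

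## Appendix D: Convergence and reheating

### 1. A trapping criterion

**Lemma.** *For all sufficiently small $\delta$, depending only on $V$, the following holds. Suppose that at some time $T\ge1/\delta$,*
$$
\frac1T\int_0^T\min\{|X(s)-X(T)|,1\}\,ds+\frac{|X'(T)|}T+\frac{\|W_0\|_{C^3(B)}}{T^2}<\delta, \tag{D1}
$$
*where $B$ is the ball of radius $\sqrt\delta$ around $X(T)$. Then the trajectory is pinned. If, in addition, the quantities defined in Eq. (D3) satisfy*
$$
|\bar g(T)|<\delta\sqrt{\bar e(T)}, \tag{D2}
$$
*then $\mathcal A=T\bar e(T)[1+O(\delta)]>0$.*

*Proof.* Let $U(x,\tau)=(\phi_x,\xi)-W_0(x)$. At time $T$ it has a nondegenerate maximum within $O(\delta)$ of $X(T)$. Continue this maximum as $a(\tau)$, and define
$$
d=X-a,\qquad g=\frac1\tau\int_0^\tau\nabla K(a(\tau)-X(s))\,ds,\qquad e=\frac{\frac12|X'|^2+U(a)-U(X)}{\tau^2},
$$
$$
\bar g=g+\frac{2X'}{\tau^3},\qquad\bar e=e+\frac{X'\cdot d}{2\tau^3}. \tag{D3}
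$$
Errors are measured by
$$
\zeta=\frac1\tau\int_0^\tau\min\{|X(s)-a(\tau)|,1\}\,ds+|d|+\frac{|X'|}\tau+\frac{1+\|W_0\|_{C^3(B)}}{\tau^2}.
$$
At time $T$, each of $\zeta$, $|g|$ and $\sqrt e$ is $O(\delta)$. While $\zeta$ is small and $X,a\in B$,
$$
X''=-\frac{\tau^2}2\big[d+O(\zeta|d|)\big],\qquad e=\frac{|X'|^2}{2\tau^2}+\frac{|d|^2}4\,[1+O(\zeta)],\qquad \bar e=e\,[1+O(\tau^{-2})].
$$
Let a dot denote $\tau\,d/d\tau$. Differentiating $\nabla U(a,\tau)=0$ and the definitions gives
$$
\dot a=2g+O(\zeta|g|),\qquad \dot g=-3g+d+O(e+\zeta|g|),
$$
$$
\dot e=-2e-g\cdot d+\tfrac12|d|^2+O(\zeta e),\qquad
\dot{\bar e}-\dot e=\frac{|X'|^2}{2\tau^2}-\frac{|d|^2}4+O\big(\zeta e+\zeta\sqrt e\,|g|\big).
$$
The oscillating terms cancel in the barred variables:
$$
\dot{\bar e}=-\bar e+O\big(\sqrt{\bar e}\,|\bar g|+\zeta\bar e\big),\qquad
\dot{\bar g}=-3\bar g+O\big(\zeta\sqrt{\bar e}+\zeta|\bar g|\big). \tag{D4}
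$$

For a large fixed constant $A$ and small $\zeta$, the quantity $N=\bar e+A|\bar g|^2$ obeys $\dot N\le-\frac34N$. Since $|\dot a|\le C\sqrt N$, integration gives
$$
|a(\tau)-a(T)|+|d|\le C\sqrt{N(T)}\le C\delta,\qquad\zeta\le C\delta\,(T/\tau)^{3/8}. \tag{D5}
$$
The smallness assumptions therefore persist for all $\tau\ge T$, and $a$ converges to a point $X_\infty$.

Inserting $\sqrt N,\zeta=O(\tau^{-3/8})$ into Eq. (D4) gives first $\bar g=O(\tau^{-3/4})$ and then $\dot{\bar e}+\bar e=O(\tau^{-9/8})$. Thus $\tau\bar e\to\mathcal A\ge0$, $d=O(\tau^{-1/2})$ and $a-X_\infty=O(\tau^{-3/4})$. Moreover, $X'\cdot d=O(1)$ and
$$
|X'|^2=\tau^2e+\tfrac12(X'\cdot d)'+o(\tau).
$$
This proves Eq. (15).

Finally, the ratio $p=|\bar g|/\sqrt{\bar e}$ obeys $\dot p\le-\frac52p+Cp^2+C\zeta(1+p)$. Under Eq. (D2), it stays below $C\delta(T/\tau)^{3/8}$. The dotted derivative of $\ln(\tau\bar e)$ is $O(p+\zeta)$, whose integral over $\ln\tau$ is $O(\delta)$. This proves the last claim. ∎

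### 2. Proof of Theorem 4(a)

Let $u>0$, since $X\equiv0$ for $u=0$. We show that Eq. (D1) holds at some late time.

Take $T_j\to\infty$, and for each $j$ move the origin to $X(T_j)$. For fixed $A>1$, Eq. (C5) shows that $\theta$ varies by $o(1)$ on the window $[T_j/A,T_j]$. By Step 3, the path on that window lies in $[-R_0,R_0]$ for large $j$. Along a subsequence, $\mu_{T_j}/T_j$ therefore converges to a probability measure $\nu$ on this interval.

Put $\phi_\nu=\int\phi_x\,d\nu$ and, for $x$ on the line, $\Theta(x)=(\phi_x,\phi_\nu)/2\lambda$. By Eq. (C6), $\theta(T_j)\to\phi_\nu/2\lambda$, so $\int\Theta\,d\nu=2\lambda$. The same equation gives
$$
\Theta(X(s))\ge2\lambda-o(1)\quad\text{on each window}. \tag{D6}
$$
Hence $\Theta=2\lambda$ on the support of $\nu$.

Next, for a smooth test function $f$, integrate $[f(X)X'/s^2]'$ over the window and divide by $T_j$. By Eq. (C5) and $|X'|\le Cs$, all terms vanish in the limit except the one containing $X''/s^2=\lambda\Theta'(X)+o(1)$. Letting $A\to\infty$ gives $\int f\Theta'd\nu=0$. Hence $\Theta'=0$ on the support of $\nu$.

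With $\partial$ the derivative along the line,
$$
\int\Theta''d\nu=-\frac{\|\partial\phi_\nu\|^2}{2\lambda}<0.
$$
Some point $x_0$ of the support is therefore a strict local maximum of $\Theta$ at height $2\lambda$. For large $A$ and $j$, the path enters any given small neighborhood of $x_0$ during the window. By Eq. (D6) it cannot cross the ends of that neighborhood, so it lies there throughout the window.

It follows that $x_0=0$ and $\nu=\delta_0$. Equation (C6) then gives $X'(T_j)/T_j\to0$. Thus Eq. (D1) holds for large $j$, and the trajectory is pinned.

For Eq. (16), fix a large $T$, take $\delta=1/T$, and let $u\to0$. Put $Y=\int_0^\tau(\tau-s)y\,ds$. Equation (B1) has the first integral $\tau^2Y'-2\tau Y+2y'=2$. Consequently,
$$
\frac{\bar g(T)}u\to\frac2{T^3},\qquad
\frac{Te(T)}{u^2}\to\frac{w(T)^2}{2T}+\frac{w'(T)^2}{T^3}.
$$
By Eq. (13) and its differentiated form, the last expression tends to $2^{-9/4}\Gamma(\frac34)^2$ as $T\to\infty$. So Eqs. (D1) and (D2) hold for small $u$, and Eq. (D5) gives
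$$
|X(\tau)-X(T)|\le CuT^{-1/2}\qquad(\tau\ge T). \tag{D7}
$$
Letting $T\to\infty$ after $u\to0$, and using the value of $y(\infty)$, proves Eq. (16). ∎

### 3. Proof of Theorem 4(b,c)

At fixed $T$, conditions (D1) and (D2) are open with respect to $W_0$ in $C^3$ of a large ball. As $\sup\sigma\to0$, the field $W_0$ tends to zero in probability in that space. Part (b) follows from the proof of (a).

For (c), note that $W_0$ has full support in that space. Otherwise a nonzero compactly supported distribution would annihilate $W_0$ almost surely. Its Fourier transform, an entire function, would then vanish almost everywhere near $q=0$, which is impossible. It therefore suffices to find one smooth potential for which Eqs. (D1) and (D2) hold.

Let $X_1$ be the noiseless trajectory with a small initial velocity $u_1>0$. By Eqs. (B2) and (D7), $X_1(\tau)>0$ for all $\tau>0$, and $X_1(\infty)>0$. By the proof of the lemma, $X_1$ satisfies Eqs. (D1) and (D2) at late times with arbitrarily small $\delta$. Fix such a time $T$ with $\sqrt\delta<X_1(T)/2$.

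Take the first coordinate $x^1$ along $u$, and choose
$$
W_0(x)=\tfrac12\big(u_1^2-|u|^2\big)\,\chi(x^1/\epsilon).
$$
Here $\chi$ is smooth and bounded, $\chi(0)=1$, $\chi'<0$ on $[0,1)$, and $\chi=0$ on $[1,\infty)$.

As $\epsilon\to0$, the ion crosses this step in a time $O(\epsilon)$ and leaves it with velocity $u_1+o(1)$. It then follows $X_1$ up to time $T$, with error $o(1)$ in position and velocity. Because $X_1>0$, it does not return to the step, and $W_0$ vanishes on $B$. Both conditions therefore hold for small $\epsilon$.

The trajectory is thus pinned with $\mathcal A>0$ with positive probability, and Fatou's lemma gives Eq. (17). ∎
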